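# THE VORTEX-FREE ZONE IN THREE-DIMENSIONAL VORTEX DENSITY MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athavale, Jerrard, Novaga and Orlandi showed that, in the vortex density model of a rotating Bose–Einstein condensate, the ground state is irrotational on a set of positive measure if the trap is axisymmetric and either monotone or toroidal. We remove the symmetry and determine the size of this zone. For every smooth trap and every forcing there is an open vortex-free zone at each boundary component. At angular velocity $\alpha$ its volume is at least $c(1+\alpha)^{-5/6}$, and the exponent is optimal. Under a nondegeneracy condition, the zone is asymptotically a belt of depth $\sqrt{3/(2\alpha)}$ and of explicit width of order $\alpha^{-1/3}$. We also obtain a three-term expansion of the circulation along this belt.

## 1. Introduction

Consider the functional

$$\mathcal E(v)=\int_D\rho\Big(|\operatorname{curl}v|+\frac12|v-\Phi|^2\Big),\tag{1.1}$$

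defined for vector fields $v\in L^2_\rho:=L^2(D,\rho\,dx)$ whose curl is a measure. Baldo, Jerrard, Orlandi and Soner [4] derived it, up to normalization, from the Gross–Pitaevsky energy. Throughout the paper:

- $\rho\in C^\infty(\mathbb R^3)$, the set $D=\{\rho>0\}$ is bounded and nonempty, and $\nabla\rho\ne0$ on $\partial D$. These are the assumptions on the Thomas–Fermi density made in [4].
- $\Phi$ is a smooth forcing field. Rotation with angular velocity $\alpha>0$ corresponds to $\Phi=\alpha(-x_2,x_1,0)$.
- $v$ is the unique minimizer, $\omega=\operatorname{curl}v$ is its vorticity, and $Z=D\setminus\operatorname{supp}\omega$ is the *vortex-free zone*.

We ask whether $Z$ is always nonempty, where it lies, and how large it is.

The closest earlier result is due to Athavale, Jerrard, Novaga and Orlandi [3, Theorem 5.1]. They treat rotation in an axisymmetric $C^2$ trap such that either $\partial_r\rho\le0$ or $D$ avoids the axis. Then (1.1) reduces to a scalar weighted total variation problem, and they prove that the top level set of its minimizer has positive measure. Their argument uses the coarea formula and an isoperimetric inequality for level sets. Neither tool is available for (1.1) without symmetry.

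Flat zones in the unweighted scalar problem are studied in [8]. For radial traps in two dimensions, the vortex density was predicted by Sheehy and Radzihovsky [10] and derived, together with its support, by Correggi and Rougerie [5]. The flat profile of Section 4.1 is a half-line version of their solution.

Our main results are the following.

- For every $\rho$ and $\Phi$, the zone $Z$ contains a boundary half-ball of radius $c(1+\|\operatorname{curl}\Phi\|_\infty)^{-1/2}$ at each component of $\partial D$ (Theorem 3.1).
- For rotation in any trap, $|Z|\ge c(1+\alpha)^{-5/6}$ (Theorem 5.1). The exponent is attained in spherical traps (Theorem 6.1).
- If the curve along which $\partial D$ is vertical is nondegenerate, then $Z$ is asymptotically a belt along it. We compute the depth, the width and the circulation of this belt (Theorem 5.1).

The last statement concerns convergence of the rescaled support of $\omega$. It does not exclude much thinner vortex-free channels elsewhere, and we prove a matching upper bound for the total volume $|Z|$ only for spherical traps.

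In place of level sets we use functions that increase strictly along the vorticity, as strict subsolutions are used in weak KAM theory [6]. The width of the belt comes from a two-obstacle problem on $\partial D$. Problems of that type also arise for thin superconducting films [1].

Plan of the paper: Section 2 collects general estimates, and Section 3 proves that $Z$ is nonempty. Section 4 analyzes the boundary layer under fast rotation. Section 5 contains the main theorem, and Section 6 returns to the axisymmetric setting of [3]. An auxiliary a priori estimate is proved in the appendix.

## 2. General results for the minimizer

We write

$$j=\Phi-v,\qquad m=|\omega|,\qquad \delta=\max\{1,\|\operatorname{curl}\Phi\|_{L^\infty(D)}\}^{-1/2}.$$

Let $d=\operatorname{dist}(\cdot,\partial D)$ and $\nu=\nabla d$. Near $\partial D$ we use the coordinates $x=y+n\nu(y)$, where $y\in\partial D$ and $n=d(x)$. In Sections 2 and 3, constants depend only on $\rho$.

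**Proposition 2.1.** *We have $\omega\in L^\infty(D)$ and $m\le C\delta^{-2}$. There is a field $\xi$ with $|\xi|\le1$ and $\omega=m\xi$ a.e., such that*

$$\int_D\rho\,j\cdot V=\int_D\rho\,\xi\cdot\operatorname{curl}V\qquad\text{whenever }V,\ \operatorname{curl}V\in L^2_\rho.\tag{2.1}$$

*In particular $\operatorname{curl}(\rho\xi)=\rho j$, and $\omega=0$ a.e. on $\{|\xi|<1\}$.*

The proof is given in the appendix.

**Lemma 2.2.** (i) *For $x\in D$ and $r=\min\{d(x)/4,\delta\}$,*
$$r|j(x)|+r^{3/2}[j]_{C^{1/2}(B_{r/2}(x))}\le C.$$

(ii) *For every $\varepsilon>0$ there is $\eta=\eta(\rho,\varepsilon)>0$ such that $d|j|\le\varepsilon$ on $\{d\le\eta\delta\}$.*

*Proof.* Take $V=\phi^2j$ in (2.1), with $\phi$ a cutoff. Since $|\operatorname{curl}j|\le C\delta^{-2}$, we get

$$\int_{B_r\cap D}\rho|j|^2\le Cr^{-2}\int_{B_{2r}\cap D}\rho\qquad(r\le\delta).\tag{2.2}$$

Also $\operatorname{div}j=-j\cdot\nabla\log\rho$. The interior $W^{1,p}$ estimates for the div–curl system, with $p=2$ and then $p=6$, give (i).

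If (ii) fails, there are minimizers and points $x_k$ such that $d_k=d(x_k)$ satisfies $d_k/\delta_k\to0$ and $d_k|j_k(x_k)|\ge\varepsilon$. Dilate $d_kj_k$ by $1/d_k$ about the boundary point nearest to $x_k$. By (i) and (2.2), after a rotation a subsequence converges locally uniformly in $\{x_3>0\}$ to a field $j_\infty\ne0$ with

$$\operatorname{curl}j_\infty=0,\qquad \operatorname{div}(x_3j_\infty)=0,\qquad \int_{B_r^+}x_3|j_\infty|^2\le Cr^2.$$

As in the appendix of [3], we remove the weight by adding a dimension. Regard $x_3$ as the radial variable in the second factor of $\mathbb R^2\times\mathbb R^2$. Then $j_\infty$ lifts to a field in $L^2_{loc}(\mathbb R^4)$ that is curl-free and divergence-free off a plane. The plane has zero capacity, so the lifted field is harmonic in $\mathbb R^4$. Its mean square over $B_r$ is $O(r^{-2})$, so it vanishes. This is a contradiction. $\square$

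**Lemma 2.3.** *Let $X$ be a field in a collar over a portion of $\partial D$, with $X/n$ and $\operatorname{curl}X$ bounded. Then $\psi=\int_0^nX\cdot\nu\,dn'$ has a Lipschitz representative, and $X=\nabla\psi+B$ with $B\cdot\nu=0$. In covariant components for local coordinates $(y_1,y_2,n)$,*

$$B_a=\int_0^n(\partial_nX_a-\partial_aX_n)\,dn',\qquad a=1,2.\tag{2.3}$$

*In particular $|B|\le C\int_0^n|\operatorname{curl}X|\,dn'$.*

*Proof.* If $X$ vanishes near $n=0$, then so do $X_a-\partial_a\psi$ and the right side of (2.3), and their distributional $n$-derivatives agree. In general, apply this to $\chi(n/\eta)X$, where $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. The extra term is $O(\eta)$, and we let $\eta\to0$. $\square$

**Lemma 2.4.** *If $P$ is Lipschitz on $\bar D$ and constant on each component of $\partial D$, then $\int_D\omega\cdot\nabla P=0$.*

*Proof.* Since $\omega$ is a curl, this holds when $\nabla P$ has compact support in $D$. In general, replace $P$ near each component $\Gamma$ by $P|_\Gamma+\chi(n/\eta)(P-P|_\Gamma)$. As $\eta\to0$, the gradients stay bounded and converge a.e. $\square$

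## 3. Vortex-free zones for arbitrary forcing

**Theorem 3.1.** *There is $c=c(\rho)>0$ such that, for every $\Phi$, each component $\Gamma$ of $\partial D$ contains a point $y_0$ with $B_{c\delta}(y_0)\cap D\subset Z$.*

**Remark 3.2.** The order of the radius is optimal. Consider rotation with $\alpha\ge1/2$, and a horizontal disc of radius $r$ in $Z\cap\{d\ge\delta\}$. Stokes' theorem for $j$ and Lemma 2.2 give $\pi r^2\delta^{-2}\le Cr/\delta$. Hence $Z$ contains no ball of radius $C'\delta$.

*Proof of Theorem 3.1.* Let $\varepsilon$ be a small absolute constant, and write $\rho\xi=\nabla\psi+B$ as in Lemma 2.3. By Lemma 2.2(ii) we can choose $r=\eta\delta$, with $\eta=\eta(\rho)$, such that $|B|\le\varepsilon\rho$ for $n\le3r$. In that region

$$|\nabla\psi|\le2\rho,\qquad \omega\cdot\nabla\psi\ge(1-\varepsilon)\rho m.\tag{3.1}$$

Consider the continuous function $s(y)=2\psi(y,r)/(|\nabla\rho(y)|r^2)$ on $\Gamma$.

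Suppose first that $|s(y_0)|\le1/2$ for some $y_0$, and put $a=|\nabla\rho(y_0)|$. If $\eta$ is small, then in $B_{3r}(y_0)\cap D$ we have

$$|\rho-an|\le\varepsilon an,\qquad |\psi|\le(1+\varepsilon)an^2/2,\qquad |n-(x-y_0)\cdot\nu(y_0)|\le\varepsilon r.$$

Thus $p=\big(2\psi_+/((1+\varepsilon)a)\big)^{1/2}$ satisfies $p\le n$, and $\omega\cdot\nabla p\ge(1-3\varepsilon)m$ where $p>0$.

Given $x_0\in B_{\varepsilon r}(y_0)\cap D$ with $\psi(x_0)>0$, set

$$P(x)=p(x)-\tfrac12p(x_0)-(1-4\varepsilon)|x-x_0|\quad\text{in }U=B_{3r}(y_0)\cap\{0<n<r\}.$$

The closure of $\{P>0\}$ can meet $\partial U$ only at a point $x$ with $n=r$. At such a point

$$r\ge p(x)\ge(1-4\varepsilon)|x-x_0|\ge(1-5\varepsilon)r.$$

This forces $|x-y_0-r\nu(y_0)|\le C\sqrt\varepsilon\,r$. By (3.1) we would get $s(y_0)\ge1-C\sqrt\varepsilon$ with $C$ absolute, which is false for small $\varepsilon$.

So $P_+$ has compact support in $U$. Since $\omega\cdot\nabla P\ge\varepsilon m$ on $\{P>0\}$, Lemma 2.4 shows that $\omega=0$ near $x_0$. The same argument, applied to $-\psi$ and $-\omega$, handles points where $\psi<0$. Almost everywhere on $\{\psi=0\}$ we have $\nabla\psi=0$, hence $|\xi|\le\varepsilon$ and $\omega=0$. Therefore $B_{\varepsilon r}(y_0)\cap D\subset Z$.

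Otherwise, by connectedness, $s>1/2$ on all of $\Gamma$ or $s<-1/2$ on all of $\Gamma$. The two cases are symmetric, so assume the first. Then $t=\min_\Gamma\psi(\cdot,r)\ge cr^2$. Apply Lemma 2.4 to the function equal to $(t-\psi)_+$ in the collar of $\Gamma$ of depth $r$, and to zero elsewhere. By (3.1), $\omega=0$ where $\psi<t$ in this collar. Since $\psi\le Cn^2$, the zone $Z$ contains a whole collar of depth $cr$. $\square$

## 4. Boundary behavior under fast rotation

### 4.1. Scaling and the flat profile

From now on $\Phi=\alpha(-x_2,x_1,0)$, so that $\delta=(2\alpha)^{-1/2}$ for large $\alpha$. In this section we consider a sequence $\alpha\to\infty$, with points $y_0\in\partial D$ and numbers $R\to\infty$ such that

$$\delta R^3\le1,\qquad|\nu_3(y_0)|\le KR^{-2}.\tag{4.1}$$

Dilate space by $1/\delta$, multiply velocities by $\delta$ and $\omega$ by $\delta^2$, and multiply $\rho$ by the constant that makes $|\nabla\rho(y_0)|=1$. We keep the same names. Then (2.1) still holds, and

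$$\operatorname{curl}j=e_3-\omega,\qquad m\le C,\qquad|j|\le C(1+1/n).$$

Let $e$ be the normalized projection of $e_3$ on the plane orthogonal to $\nu$, and let $e'=\nu\times e$. Take geodesic normal coordinates $y\in\mathbb R^2$ on $\partial D$ at $y_0$, with axes $e,e'$.

We work in the region $|y|\le MR$, $0<n<R$, where $M$ is arbitrary but fixed. Constants may depend on $\rho,K,M$. In this region the metric, the frame $(e,e',\nu)$ and $\rho/n$ differ from their values at $y_0$ by $O(R^{-2})$. The first two derivatives of $e$, $\nu$ and $\rho/n$ are $O(\delta)$.

Set

$$\beta(n)=1-(1-n/\sqrt3)_+^2,\qquad J=(n\beta)'/n,\qquad m_0=1+J'.$$

For $n<\sqrt3$ we have $J=4/\sqrt3-n$ and $m_0=0$. For $n>\sqrt3$ we have $J=1/n$ and $m_0=1-n^{-2}\ge2/3$.

In a half-space with vertical boundary and $\rho=n$, the triple $(\xi,j,\omega)=(\beta e,Je',m_0e)$ is an exact solution. It remains one if we add to $\xi$ a normal component that depends only on $n$ and has size at most $\sqrt{1-\beta^2}$. We measure this freedom by

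$$\sigma_*=\int_0^{\sqrt3}n\sqrt{1-\beta^2}\,dn=2\sqrt2-1-\frac{3\pi}8,\qquad\theta(n)=\frac{n\sqrt{1-\beta^2}}{\sigma_*}.\tag{4.2}$$

For the actual minimizer, define

$$j^0=\rho^{-1}\operatorname{curl}(\rho\beta e),\qquad u=j-j^0,\qquad X=\rho(\xi-\beta e).$$

Since $j^0=Je'+\beta(n/\rho)\operatorname{curl}(\rho e/n)$, we have $\operatorname{curl}j^0=-J'e+O(\delta)$. Hence

$$\operatorname{curl}X=\rho u,\qquad\operatorname{curl}u=m_0e-\omega+F,\qquad F=\nu_3\nu+O(R^{-3})=O(R^{-2}).\tag{4.3}$$

Write $X=\nabla\psi+B$ as in Lemma 2.3, and let $u^\perp=(-u_2,u_1)$ in covariant components. Then

$$(X_1,X_2)=\nabla_y\psi-\int_0^nn'\big(u^\perp+O(R^{-2})|u|\big)\,dn'.\tag{4.4}$$

For $n\le3$ we have $|\psi|\le Cn^2$ and $|\nabla\psi|\le Cn$. The main unknowns are

$$\sigma(y)=\int_2^3\psi\,dn,\qquad Q(y)=\int_0^{\sqrt3}\theta\,u^\perp dn.$$

We will see that vorticity can cross the layer $\{n<\sqrt3\}$ only where $|\sigma|$ is close to $\sigma_*$.

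### 4.2. Energy estimates

Let

$$\mathfrak e=\rho|u|^2+(\omega-m_0e)\cdot X=\rho\big(|u|^2+m(1-\beta\,\xi\cdot e)+m_0(1-\xi\cdot e)\big).$$

For $n>\sqrt3$ we have $\mathfrak e\ge\rho(|u|^2+\frac13|\xi-e|^2)\ge|X||u|$. Put $\mathfrak e'=\mathfrak e$ for $n>\sqrt3$, and $\mathfrak e'=\rho|u|^2$ for $n<\sqrt3$.

Fix $\gamma\in(0,1/4]$, on which constants may also depend, and let $\chi(n)=e^{-\gamma(n-3)_+}\min\{1,(R-n)_+\}$. Define $G(y)$ by requiring $\int\phi G\,dy=\int\phi\chi\mathfrak e'\,dx$ for all $\phi=\phi(y)$. By (4.4) and the Cauchy–Schwarz inequality,

$$|Q|+|\nabla\sigma|+\sup_{n\le3}\frac{|B|}n+\sup_{\sqrt3\le n\le3}|\psi-\sigma|+\int_{\sqrt3}^R\chi|X|\,dn\le C\sqrt G.\tag{4.5}$$

**Lemma 4.1.** *We have*

$$\int_{|y|<MR}\chi\mathfrak e\,dx\le C.\tag{4.6}$$

*Let $1\le r\le MR$. Let $\phi(y)\ge0$ be supported in a disc of radius $2r$ with center in $\{|y|\le MR\}$, with $\phi+r|\nabla\phi|\le C$. Let $\lambda(y)$ be Lipschitz with $|\lambda|\le(1-1/R)\sigma_*$. Then*

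$$(1-\gamma)\int\phi G\,dy\le\int\phi(\chi X-\lambda\theta\nu)\cdot F\,dx+\int Q\cdot\big(\phi\nabla\lambda-(\sigma-\lambda)\nabla\phi\big)dy+Cr^{-1/5}.\tag{4.7}$$

*Proof.* Take $V=\phi\chi u$ in (2.1), and subtract the same identity for $j^0$ and $\beta e$. The latter has no boundary term, because $\rho\beta=O(n^2)$ and $|u|\le C/n$ near $n=0$. We obtain

$$\int\phi\chi\mathfrak e=\int\phi\chi X\cdot F+\int\phi X\cdot(\nabla\chi\times u)+\int\chi X\cdot(\nabla\phi\times u).\tag{4.8}$$

The middle term on the right is at most $\gamma\int\phi G+C/R$. If $\phi$ is the square of a cutoff at scale $R$, the first term is at most $C$, and the last is at most $\frac14\int\phi\chi\rho|u|^2+C$. This proves (4.6), for every $M$.

Since $\theta\nu$ is a gradient, $\int\theta\nu\cdot\operatorname{curl}(\phi\lambda u)=0$. Moreover $\nu\cdot(\nabla\phi\times u)\,dx=-u^\perp\cdot\nabla_y\phi\,dy\,dn$. Hence

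$$\int\phi\lambda\theta\,(\omega-F)\cdot\nu\,dx=-\int Q\cdot\nabla(\phi\lambda)\,dy.$$

Subtract this from (4.8). The bound on $\lambda$ gives $|\beta e+\lambda\theta\nu/\rho|\le1$, so $\mathfrak e-\lambda\theta\,\omega\cdot\nu\ge\mathfrak e'$. Thus (4.7) follows once we show

$$\int\chi(X-\sigma\theta\nu)\cdot(\nabla\phi\times u)=O(r^{-1/5}).\tag{4.9}$$

Let $\eta=r^{-2/5}/2$ and $\Theta=\int_0^n\theta$. Let $\zeta(n)$ equal $1$ for $n\le\sqrt3-2\eta$, vanish for $n\ge\sqrt3-\eta$, and be affine in between. With $\tilde\psi=\zeta(\psi-\sigma\Theta)$, we have $X-\sigma\theta\nu=\nabla\tilde\psi+Y$, where

$$Y=(1-\zeta)(X-\sigma\theta\nu)+\zeta(B+\Theta\nabla\sigma)-\zeta'(\psi-\sigma\Theta)\nu.$$

After an integration by parts, $\nabla\tilde\psi$ contributes $\int\tilde\psi\,\nabla\phi\cdot(F-\omega)$ to (4.9). On the support of $\zeta$ we have $\mathfrak e\ge\eta^2\rho m/3$, so this is $O(\eta^{-2}/r)$.

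For $n>\sqrt3$ we have $Y=X$, which contributes $O(1/r)$. For $n<\sqrt3$, (4.5) gives

$$|Y|\le Cn\sqrt G+C(1+\eta^{-1}\sqrt G)\mathbf 1_{\{n>\sqrt3-2\eta\}}.$$

Hence $\int_0^{\sqrt3}|Y||u|\,dn\le C(\eta^{-1/2}G+\sqrt{\eta G})$, which contributes $O(\eta^{-1/2}/r+\sqrt\eta)$. This proves (4.9). $\square$

**Lemma 4.2.** *There is $q>0$ such that, uniformly for $|y|,|y'|\le MR$,*

$$|\sigma(y)-\sigma(y')|\le C(|y-y'|/R)^q+o(1),\qquad|\sigma(y)|\le\sigma_*+o(1).$$

*Moreover $nu$, $B/n$ and $\psi(\cdot,\sqrt3)-\sigma$ tend to zero uniformly for $|y|\le MR$ and bounded $n$.*

*Proof.* Let $1\le r\le R$, and let $\langle\cdot\rangle$ be the mean in $y$ over an annulus with radii $r$ and $2r$. For $n<\sqrt3$, the identity $X_1=\partial_1\psi+B_1$ and (4.5), (4.6) give $|\langle X_1\rangle|\le Cn/r$. Thus $\langle\xi\cdot e\rangle\ge\beta-C/r$. Since $|\xi|\le1$, it follows that $|\langle\xi\cdot\nu\rangle|\le\sqrt{1-\beta^2}+Cr^{-1/2}$. Integrating in $n$ and using (4.5), we get

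$$|\langle\sigma\rangle|\le\sigma_*+Cr^{-1/2}.\tag{4.10}$$

We now use Widman's hole-filling argument [11]. Let $E(r)$ be the integral of $G$ over the disc of radius $r$ with the same center. In (4.7), take $\phi=1$ on that disc, and take for $\lambda$ an admissible constant within $Cr^{-1/2}$ of $\langle\sigma\rangle$. Poincaré's inequality and (4.5) give

$$E(r)\le C\big(E(2r)-E(r)\big)+C(r/R)^2+Cr^{-1/5}.$$

For $\sqrt R\le r\le R$ this implies $E(r)\le\vartheta E(2r)+C(r/R)^{1/5}$ with $\vartheta<1$. By iteration and monotonicity,

$$E(r)\le C\big(\max\{r,\sqrt R\}/R\big)^{2q}\qquad(0<r\le R).$$

The means of $\sigma$ over concentric discs of radii $r$ and $2r$ differ by at most $C\sqrt{E(2r)}$. Sum over dyadic $r\ge1/R$, and use $|\nabla\sigma|\le C$ below that scale. This gives the first estimate, and the second follows from it and (4.10).

Finally, $E(r)\to0$ uniformly for each fixed $r$. The function $\psi(\cdot,\sqrt3)-\sigma$ is uniformly Lipschitz, and $u$ is uniformly Hölder away from $n=0$ by Lemma 2.2(i). So the former tends to zero uniformly, and so does $u$ for $n$ in compact subsets of $(0,\infty)$. Near $n=0$, Lemma 2.2(ii) controls $nu$. The claim on $B$ follows from (2.3). $\square$

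### 4.3. A criterion for the absence of vortices

**Lemma 4.3.** *Fix $\tau\in(0,1/2)$ and $n_0<\sqrt3$. For large $\alpha$, if $|\bar y|\le MR$ and $|\sigma(\bar y)|\le(1-2\tau)\sigma_*$, then $\omega=0$ in $\{|y-\bar y|<1,\ n<n_0\}$.*

*Proof.* Set

$$\Psi_\pm(n)=\int_0^n\big(\sigma(\bar y)\pm\tau\sigma_*\mathbf 1_{\{n'>n_0\}}\big)\theta\,dn'.$$

Then $\Psi_\pm(\sqrt3)=\sigma(\bar y)\pm c$ with $c>0$. By Lemma 4.2 we can fix $n_1\in(n_0,\sqrt3)$ such that, for every fixed $L$ and large $\alpha$,

$$\Psi_-(n_1)<\psi(y,n_1)<\Psi_+(n_1)\qquad\text{for }|y-\bar y|\le L.\tag{4.11}$$

We have $\nabla(\psi-\Psi_\pm)=\rho(\xi-\xi_\pm)$, where $\xi_\pm=\beta e+(\Psi_\pm'\nu+B)/\rho$. For $n\le n_1$,

$$|\xi_\pm|^2\le\beta^2+(1-\tau)^2(1-\beta^2)+o(1)\le1-c.$$

The function $p=\sqrt{(\psi-\Psi_+)_+}$ satisfies $p\le Cn$. Hence $\omega\cdot\nabla p\ge3c_1m$ where $p>0$ and $n<n_1$, with $c_1>0$ independent of $L$.

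For $t>0$ and $|y'-\bar y|<1$, let $P=p-t-c_1|y-y'|$. If $L$ is large enough, (4.11) shows that $P_+$ has compact support in $\{|y-\bar y|<L,\ 0<n<n_1\}$. Also $\omega\cdot\nabla P\ge c_1m$ on $\{P>0\}$, so $\omega=0$ there by Lemma 2.4.

Varying $t$ and $y'$, we find that $\omega=0$ on the part of $\{|y-\bar y|<1,\ n<n_0\}$ where $\psi>\Psi_+$. The part where $\psi<\Psi_-$ is treated in the same way. On the remaining set $\psi=\Psi_+=\Psi_-$, so $|\xi|=|\xi_+|<1$ and $\omega=0$ almost everywhere. $\square$

### 4.4. The limiting two-obstacle problem

By (4.1), along a subsequence $R^2\nu_3(R\,\cdot)$ converges locally uniformly to an affine function $f$ on $\mathbb R^2$. With $K_0,K_1$ the modified Bessel functions, put

$$b=\frac{\sqrt3K_1(\sqrt3)-K_0(\sqrt3)}{\sqrt3K_1(\sqrt3)+K_0(\sqrt3)}\approx0.37,\qquad A=\frac23\begin{pmatrix}1&0\\0&b\end{pmatrix}.\tag{4.12}$$

If $f$ is a nonzero constant, let $\bar\sigma=\sigma_*\operatorname{sign}f$ and $\bar\mu=f$.

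If $f$ is not constant, write $f=\kappa t$, where $\kappa>0$ and $N=\nabla t$ is a unit vector, and define $\ell$ by $\ell^3=3\sigma_*AN\cdot N/\kappa$. Let $\bar\mu=f\mathbf 1_{\{|t|>\ell\}}$ and

$$\bar\sigma=\frac{\sigma_*}2\Big(\frac{3t}\ell-\frac{t^3}{\ell^3}\Big)\ \text{ for }|t|\le\ell,\qquad\bar\sigma=\sigma_*\operatorname{sign}t\ \text{ for }|t|>\ell.$$

In both cases $\bar Q=A\nabla\bar\sigma$ satisfies $\bar\mu=f+\operatorname{div}\bar Q$. In the second case $\bar Q\cdot N=\frac\kappa2(\ell^2-t^2)_+$.

**Proposition 4.4.** *Assume $f\not\equiv0$, and regard all quantities as functions of $(y/R,n)$. Then $\sigma\to\bar\sigma$ locally uniformly, and $m\rightharpoonup m_0$ locally weakly. On $\mathbb R^2\times(0,\sqrt3)$,*

$$Ru^\perp\rightharpoonup\bar Q\ \text{ in }L^2_{loc},\qquad R^2\,\omega\cdot\nu\to\bar\mu\ \text{ in distributions}.$$

*Proof.* **Step 1.** In the new variables, (4.6) says that $R^2\mathfrak e$ is bounded in $L^1_{loc}$. Note also that $1-\beta\,\xi\cdot e\ge\frac12(\xi\cdot e')^2$. Along a subsequence we therefore have the following limits:

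- $\sigma\to\hat\sigma$ locally uniformly and weakly in $H^1_{loc}$, with $|\hat\sigma|\le\sigma_*$;
- $RQ\rightharpoonup\hat Q$ in $L^2_{loc}$, and $Ru^\perp\rightharpoonup U$ locally in $L^2(n\,dy\,dn)$;
- $R\,\omega\cdot e'\rightharpoonup\Pi$ on $\{n>0\}$ and $R\,\xi\cdot e'\rightharpoonup\Xi$ on $\{n>\sqrt3\}$, locally in $L^2$.

In addition, $Rm\to0$ in $L^1_{loc}(\{0<n<\sqrt3\})$, and $R(1-\xi\cdot e)\to0$ in $L^1_{loc}(\{n>\sqrt3\})$. Since $u\to0$, (4.3) gives $\omega\cdot e\rightharpoonup m_0$, and hence $m\rightharpoonup m_0$.

Multiply the tangential components of the second equation in (4.3) by $R$ and pass to the limit. This gives $\partial_nU=0$ for $n<\sqrt3$, so $U=\hat Q$ there. It also gives $\partial_nU_2=-\Pi$ for all $n>0$. In the same way, (4.4) gives

$$(0,n\Xi)=\nabla\hat\sigma-\int_0^nn'U\,dn'\qquad(n>\sqrt3).\tag{4.13}$$

Letting $n\downarrow\sqrt3$, we find $\partial_1\hat\sigma=\frac32\hat Q_1$.

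Now use (4.7) with $r$ of order $R$ and $\lambda=(1-1/R)\bar\sigma$. We have $m(1-\xi\cdot e)\ge(\omega\cdot e')^2/(2m)$, and the right side is jointly convex in $\omega\cdot e'$ and $m$. Pass to the limit by lower semicontinuity, and then let $\gamma\downarrow0$. For Lipschitz $\phi\ge0$ of compact support we obtain

$$\int\phi\,\mathcal I\le\int\phi f(\hat\sigma-\bar\sigma)+\int\hat Q\cdot\big(\phi\nabla\bar\sigma-(\hat\sigma-\bar\sigma)\nabla\phi\big),\tag{4.14}$$

where

$$\mathcal I=\int_0^\infty n|U|^2dn+\frac12\int_{\sqrt3}^\infty n\Big(m_0\Xi^2+\frac{\Pi^2}{m_0}\Big)dn.$$

**Step 2.** We claim that almost everywhere

$$\mathcal I\ge\tfrac12A\nabla\hat\sigma\cdot\nabla\hat\sigma+\tfrac12A^{-1}\hat Q\cdot\hat Q.\tag{4.15}$$

For the first components, $\int nU_1^2\ge\frac32\hat Q_1^2=\frac13(\partial_1\hat\sigma)^2+\frac34\hat Q_1^2$.

For the second components, let $a=2b/3$. Let $\varphi=1-bn^2/3$ for $n\le\sqrt3$, extended continuously by a multiple of $nK_0(n)$. The choice of $b$ makes $\varphi$ of class $C^1$. The function $\varpi=-\varphi'/n$ satisfies $\varpi(0)=a$ and, by Bessel's equation, $\varpi'=-m_0\varphi/n$. Both functions decay exponentially.

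Let $S=\partial_2\hat\sigma-\int_0^nn'U_2\,dn'$. Integrate the derivatives of $\varphi\varpi$, $S\varpi$ and $\varphi U_2$ over $(0,\infty)$, and use (4.13):

$$a=\int\Big(n\varpi^2+\frac{m_0\varphi^2}n\Big),\qquad a\,\partial_2\hat\sigma=\int(n\varpi U_2+m_0\varphi\,\Xi),\qquad\hat Q_2=\int(n\varpi U_2+\varphi\Pi).$$

By the Cauchy–Schwarz inequality,

$$a(\partial_2\hat\sigma)^2\le\int_0^\infty nU_2^2+\int_{\sqrt3}^\infty nm_0\Xi^2,\qquad\frac{\hat Q_2^2}a\le\int_0^\infty nU_2^2+\int_{\sqrt3}^\infty\frac{n\Pi^2}{m_0}.$$

Averaging these two inequalities completes the proof of (4.15).

**Step 3.** Put $\sigma'=\hat\sigma-\bar\sigma$ and $Q'=\hat Q-\bar Q$. Since $|\hat\sigma|\le\sigma_*$, we have $\bar\mu\sigma'\le0$. Inserting (4.15) and $f=\bar\mu-\operatorname{div}\bar Q$ in (4.14) yields

$$\int\phi\Big(\tfrac12A\nabla\sigma'\cdot\nabla\sigma'+\tfrac12A^{-1}Q'\cdot Q'+|\bar\mu\sigma'|\Big)\le-\int\sigma'Q'\cdot\nabla\phi.$$

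Take $\phi=\zeta^2$. Since $\sigma'$ is bounded, the left side is then at most $C\int|\nabla\zeta|^2$. Logarithmic cutoffs in $\mathbb R^2$ show that $Q'=0$, that $\sigma'$ is constant, and that $\bar\mu\sigma'=0$. As $\bar\mu\not\equiv0$, we get $\sigma'=0$.

Finally, the normal component of (4.3) gives $R^2\omega\cdot\nu\to f+\operatorname{div}\bar Q=\bar\mu$ for $n<\sqrt3$. $\square$

## 5. Applications to rotating condensates

We return to the original variables. Let $\Sigma=\{y\in\partial D:\nu_3(y)=0\}$ be the set where $\partial D$ is vertical. We call $\Sigma$ *nondegenerate* if the tangential gradient of $\nu_3$ does not vanish on it. In that case $\Sigma$ is a finite union of closed curves, on which we define

$$\kappa=|\nabla\nu_3|,\qquad N=\frac{\nabla\nu_3}\kappa,\qquad T=N\times\nu,\qquad\ell=\Big(\frac{2\sigma_*\,(1-(1-b)T_3^2)}\kappa\Big)^{1/3}.$$

Here $\sigma_*$ and $b$ are the universal constants in (4.2) and (4.12), and $T$ is a unit tangent to $\Sigma$. With $\pi(x)$ the point of $\Sigma$ nearest to $x$, define the belts

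$$\mathcal B_\alpha(s)=\big\{x\in D:\ d(x)<s\sqrt3\,\delta,\ \ |x-\pi(x)|<s\,\ell(\pi(x))\,\delta^{2/3}\big\},\qquad\delta=(2\alpha)^{-1/2}.$$

**Theorem 5.1.** *Let $\Phi=\alpha(-x_2,x_1,0)$.*

(1) *For every $\rho$ there is $c>0$ such that $|Z|\ge c(1+\alpha)^{-5/6}$ for all $\alpha>0$.*

*If $\Sigma$ is nondegenerate and $\varepsilon\in(0,1)$, then the following hold for all large $\alpha$.*

(2) *$\mathcal B_\alpha(1-\varepsilon)\subset Z$.*

(3) *For every $x\in D\setminus\mathcal B_\alpha(1)$ there is $x'\in\operatorname{supp}\omega$ with*
$$|x'-x|<\varepsilon\delta^{2/3},\qquad|d(x')-d(x)|<\varepsilon(\delta+d(x)).$$

(4) *Let $\Sigma_0$ be a component of $\Sigma$, oriented by $T$. The circulation of $v$ along a loop in $\mathcal B_\alpha(1-\varepsilon)$ that runs once along $\Sigma_0$ equals*

$$\int_{\Sigma_0}\Phi\cdot T-\frac4{\sqrt3}(2\alpha)^{1/2}\int_{\Sigma_0}(\nu\times e_3)\cdot T-\frac12(2\alpha)^{1/3}\int_{\Sigma_0}\kappa\ell^2+o(\alpha^{1/3}).$$

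**Remark 5.2.** Nondegeneracy holds when $D$ is uniformly convex, and so for every harmonic trap, whatever the direction of its axes. In that case let $\mathcal S$ be the projection of $D$ on the horizontal plane. The first two integrals in (4) are $2\alpha$ times the area of $\mathcal S$, and the perimeter of $\mathcal S$. The circulation is the total vortex flux through the condensate.

**Remark 5.3.** By (3), neither $\sqrt3$ nor $\ell$ can be increased in (2). The depth of the belt does not depend on the trap.

*Proof of Theorem 5.1.* The results of Section 4 hold along arbitrary sequences satisfying (4.1), so their consequences below are uniform in the base point. Unless stated otherwise, $R=\delta^{-1/3}$.

(1) For bounded $\alpha$, use Theorem 3.1. Let $\alpha$ be large. Up to the positive factor used to normalize $\rho$, the function $\sigma$ does not depend on the base point, and it is continuous on $\{|\nu_3|\le R^{-2}\}$.

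By Proposition 4.4, $\pm\sigma(y_0)>0$ when $\nu_3(y_0)=\pm R^{-2}$, because $\bar\sigma$ has the sign of $f$. Hence every arc in $\partial D$ from $\{\nu_3<-1/2\}$ to $\{\nu_3>1/2\}$ contains a point $y_0$ with $|\nu_3(y_0)|\le R^{-2}$ and $\sigma(y_0)=0$. By Lemmas 4.2 and 4.3, $Z$ contains all points $y+n\nu(y)$ with $|y-y_0|<c\delta^{2/3}$ and $0<n<\delta$. These form a set of volume at least $c\delta^{7/3}$.

On a component of $\partial D$, the function $\nu_3$ takes both values $\pm1$. Fix a smoothly embedded rectangle in it that joins $\{\nu_3<-1/2\}$ to $\{\nu_3>1/2\}$. It contains $c\delta^{-2/3}$ such arcs at mutual distance at least $\delta^{2/3}$. Therefore $|Z|\ge c\delta^{5/3}$.

(2) Take $y_0\in\Sigma$. Then $f(y)=\kappa N\cdot y$ and $AN\cdot N=\frac23(1-(1-b)T_3^2)$, so the two definitions of $\ell$ agree. Since $|\bar\sigma|<\sigma_*$ for $|t|<\ell$, the claim follows from Proposition 4.4 and Lemma 4.3.

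(3) Suppose that the claim fails at points $x$ along a sequence $\alpha\to\infty$. By Remark 3.2, $d(x)/\delta$ is bounded, and we may assume that it tends to some $n_\infty$. Let $y_0$ be the boundary point nearest to $x$, and fix $n_1>0$ with $|n_1-n_\infty|<\varepsilon/2$.

Apply Stokes' theorem to $j$ on the disc of radius $r\delta$ in $\{d=n_1\delta\}$ centered above $y_0$. It gives $\limsup|\nu_3(y_0)|\le C/r$ for every fixed $r$. Thus $\nu_3(y_0)\to0$. Passing to a subsequence, there are two cases.

- If $\delta^{-2/3}|\nu_3(y_0)|\to\infty$, take $R=|\nu_3(y_0)|^{-1/2}$. Then $\bar\mu=f=\pm1$.
- If $\delta^{-2/3}|\nu_3(y_0)|$ is bounded, take $R=\delta^{-1/3}$. Then $f=\kappa t$ with $|t(0)|=\lim\delta^{-2/3}|x-\pi(x)|$.

Since $x\notin\mathcal B_\alpha(1)$, in both cases $n_\infty\ge\sqrt3$ or $0\in\operatorname{supp}\bar\mu$. But in the variables of Proposition 4.4, $\omega$ vanishes in a fixed neighborhood of $(0,n_\infty)$. This contradicts $m\rightharpoonup m_0$ or $R^2\omega\cdot\nu\to\bar\mu$.

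(4) Circulation is unchanged by the dilation of Section 4, so we use dilated variables. Fix a small $\tau>0$. For $|t|<\tau$ and $\tau<n<2\tau$, consider the loop parallel to $\Sigma_0$ at signed distance $Rt$ along $\partial D$ and at depth $n$. By (2), all these loops have the circulation in question.

Write $v=(\Phi-j^0)-u$. The field $\Phi-j^0$ is smooth for $0\le n<\sqrt3$, with curl $F$. By Stokes' theorem, its circulation along each loop differs from that along $\Sigma_0$ by $O(\tau^2R^2+R)$. On $\Sigma_0$ we have $j^0=\frac4{\sqrt3}\nu\times e_3$, which gives the first two terms.

Next, $\nu\times T=N$, so $Ru\cdot T$ has the weak limit $\bar Q\cdot N$ by Proposition 4.4. Its mean over $t$, $n$ and an arc of length $R$ therefore tends to $\frac\kappa2(\ell^2-\tau^2/3)$, uniformly along $\Sigma_0$. Since $(\delta R)^{-1}=R^2$, the mean circulation of $u$ is

$$R^2\Big(\frac12\int_{\Sigma_0}\kappa\ell^2+O(\tau^2)+o(1)\Big),$$

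with the integral taken in the original variables. As $R^2=(2\alpha)^{1/3}$, letting $\tau\to0$ completes the proof. $\square$

## 6. Axisymmetric condensates

Let $\rho=\rho(r,z)$ be axisymmetric, let $D$ be uniformly convex, and let $\Omega$ be its meridian section. Then $\Sigma$ is a circle of some radius $r_0$, the number $\kappa$ is the curvature of the meridian there, and $\ell=(2\sigma_*/\kappa)^{1/3}$.

As noted in [3, 4], $v=We_\theta/r$, where $W\ge0$ minimizes

$$\int_\Omega\rho\Big(|DW|+\frac{(W-\alpha r^2)^2}{2r}\Big).$$

Since $|\nabla W|=rm$ and $v$ is continuous, $W$ is Lipschitz and vanishes on the axis.

Let $\operatorname{Per}(E)=\int_{\partial^*E\cap\Omega}\rho$. We use the following facts from [3, Proposition 2.10 and Remark 2.12]. For $t>0$, each of the sets $\{W>t\}$ and $\{W\ge t\}$ minimizes both functionals

$$\operatorname{Per}(E)-\int_E\rho\,(\alpha r-t/r),\qquad\operatorname{Per}(E)-\int_E\rho\,j_\theta\tag{6.1}$$

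among sets that stay away from the axis, and the minimum of the second is zero. These facts are stated there for almost every $t$, and they extend to every $t>0$ by monotone limits and lower semicontinuity.

**Theorem 6.1.** *In this setting the following hold as $\alpha\to\infty$.*

(1) *The set $\{W=\max W\}$ has area $(2\sqrt3\,\ell+o(1))(2\alpha)^{-5/6}$, and*

$$\max W=\alpha r_0^2-\frac4{\sqrt3}r_0(2\alpha)^{1/2}-\frac12r_0\kappa\ell^2(2\alpha)^{1/3}+o(\alpha^{1/3}).$$

(2) *If $\rho$ depends only on $|x|$, then for large $\alpha$ every other level set of $W$ has measure zero, and*

$$|Z|=(4\sqrt3\,\pi r_0\ell+o(1))(2\alpha)^{-5/6}.$$

*In particular, the exponent in Theorem 5.1(1) is optimal.*

**Example 6.2.** The minimizer $w_\alpha$ of [3, Theorem 5.1] is $W/2$, computed at angular velocity $2\alpha$. For $\rho=1-r^2/a_1^2-z^2/a_3^2$ we have $r_0=a_1$ and $\kappa=a_1/a_3^2$. The quantity bounded from above and below in [3, Example 5.5] therefore satisfies

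$$\|w_\alpha\|_\infty=a_1^2\alpha-\frac{4a_1}{\sqrt3}\alpha^{1/2}-\Big(\frac{\sigma_*a_1^2}{2a_3}\Big)^{2/3}\alpha^{1/3}+o(\alpha^{1/3}).$$

*Proof of Theorem 6.1.* We use dilated variables, with $R=\delta^{-1/3}$ and $r_1=r_0/\delta$. Then $\Phi_\theta=r/2$ and $|\nabla W|\le Cr$. Let $Rs$ denote arclength along the meridian of $\partial D$, measured from $\Sigma$. By Theorem 5.1(4), the value of $W$ on the belt is

$$t_0=r_1\Big(\frac{r_1}2-\frac4{\sqrt3}-\frac{\kappa\ell^2+o(1)}{2R}\Big).$$

**Step 1.** Let $E=\{W\ge t_0\}$. The bounds on $j$ and $\nabla W$ give $W\le r^2/2+Cr_1$. So on $E$ we have $r\ge r_1-C$, and hence $n\le C$ and $|Rs|\le C\delta^{-1/2}$. In this region

$$j^0_\theta=J+O(\delta),\qquad r_1-r=n+\frac{(\kappa+o(1))s^2}{2R}+O(\delta).$$

Put $M_0=\int_0^nm_0=n+J-4/\sqrt3$. From $u_\theta=r/2-W/r-j^0_\theta$ we get

$$Ru_\theta\le\frac\kappa2(\ell^2-s^2)-RM_0(n)+o(1)(1+s^2)\qquad\text{on }E.\tag{6.2}$$

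In the meridian plane, $\rho j_\theta^0=\operatorname{div}(\rho\beta\nu)$. For Lipschitz $g(n)$ with $0\le g\le\beta$, the identity $\operatorname{Per}(E)=\int_E\rho j_\theta$ and the divergence theorem give

$$\int_{\partial^*E}\rho(1-\beta)\le\int_E\big(\rho u_\theta+\operatorname{div}(\rho g\nu)\big).\tag{6.3}$$

Let $\hat E$ be the image of $E$ in the $(s,n)$ plane. With $g=0$, (6.2) and (6.3) give $\int_{\hat E}n(s^2+RM_0)\le C\int_{\hat E}n$. Since $n\le C$, the left side is bounded. Thus $|\hat E\cap\{n>\sqrt3+\eta\}|\to0$ for each $\eta>0$. The slices satisfy $|\hat E_s|^2\le2\int_{\hat E_s}n$, so also $|\hat E\cap\{|s|>M\}|\le CM^{-1/2}$.

On $\mathbb R\times(0,\sqrt3)$, the function $R^2m$ is bounded in $L^1_{loc}$, and $|\nabla(ru_\theta)|\le r(m+CR^{-2})$ on bounded ranges of $s$. Hence $Rru_\theta/r_1$ is bounded in $BV_{loc}$ in the variables $(s,n)$. By Proposition 4.4 it converges in $L^1_{loc}$ to $\frac\kappa2(\ell^2-s^2)_+$. Comparing with (6.2), we see that $\hat E$ has vanishing measure in compact subsets of $\{|s|>\ell,\ 0<n<\sqrt3\}$.

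Together with Theorem 5.1(2), this shows that $\hat E$ converges in measure to $(-\ell,\ell)\times(0,\sqrt3)$.

**Step 2.** To prove (1), it remains to show that the open set $E'=\{W>t_0\}$ is empty. By Step 1 and Theorem 5.1(2), its area is $o(R)$. It also satisfies (6.2) and (6.3).

Take $g=\Lambda R^{-1}\min\{n,n^{-2}\}$ with $\Lambda$ a large constant, and let $p=\int_{\partial^*E'\cap\{n<1\}}\rho$. Then

$$cp+\frac1R\int_{E'\cap\{n>1\}}\rho\le\frac CR\int_{E'\cap\{n<1\}}\rho=o(1).\tag{6.4}$$

The function $a(s)=\int_0^1n\mathbf 1_{E'}\,dn$ has compact support and total variation at most $Cp$. So $a<1/4$ for large $\alpha$. Almost every slice with $0<a<1/4$ has a jump at some $n\in[a,1)$. Hence $\int_{E'\cap\{n<1\}}\rho\le Cp$, and (6.4) forces $E'=\emptyset$ for large $R$.

**Step 3.** Now let $\rho$ be radial, and consider the slab $\mathcal T=\{|z|<\ell R/2\}$. By Theorem 5.1(2), $n\ge\sqrt3-o(1)$ on $\mathcal T\cap\operatorname{supp}\omega$. We claim that, uniformly on this set,

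$$j_\theta+\partial_r\log\rho=o(1).\tag{6.5}$$

For bounded $n$ this follows from Lemma 4.2. At points $x_0$ of depth $n_0\to\infty$, use (2.1) with $V=\phi j$ and $\phi=(e^{-|x-x_0|/4}-e^{-n_0/8})_+$. This gives

$$\int\phi\rho\big(|j|^2+(m+1)(1-\xi_3)\big)=\int\rho(\xi-e_3)\cdot(\nabla\phi\times j)+\int\phi\,j\cdot(\nabla\rho\times e_3).$$

The first term on the right is absorbed up to an exponentially small error, and $|\nabla\rho|\le C\rho/n_0$ in the second. So $\int\phi|j|^2\to0$, and $j(x_0)\to0$ by Lemma 2.2. This proves (6.5).

Let $0<t<t_0$, and let $E$ be $\{W>t\}$ or $\{W\ge t\}$. By (6.1) and standard regularity in the plane, the essential boundary of $E$ in $\mathcal T$ consists of disjoint smooth curves in $\operatorname{supp}\omega$, with uniformly bounded curvature. On them, (6.5) says that

$$\Upsilon:=r/2-t/r+\partial_r\log\rho=o(1).$$

In $\mathcal T\cap\{n>1.7\}$ we have $\partial_r\Upsilon\ge\frac12-n^{-2}-o(1)\ge\frac18$ and $\partial_z\Upsilon=o(1)$. So over any interval of $z$ of bounded length, the curves lie in one vertical strip of width $o(1)$. By the curvature bound they are graphs with slope $o(1)$.

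There is only one such graph. Otherwise, filling or removing a piece of unit length between two adjacent graphs would lower the second functional in (6.1). Thus $E\cap\mathcal T=\{r>h(z)\}$ within $\Omega$, where $h$ is even by the uniqueness of $W$, and

$$\frac{h''}{(1+h'^2)^{3/2}}=\frac h2-\frac th+\frac{\partial_r\log\rho-h'\partial_z\log\rho}{\sqrt{1+h'^2}}.\tag{6.6}$$

**Step 4.** Vary the first functional in (6.1) along $\zeta(z)(-z,r)$, and let $\zeta\to\mathbf 1_{\{z>0\}}$. Rotations of the meridian plane preserve $\rho$ and length, so

$$\int_{E\cap\{z>0\}}\rho z\Big(\frac12+\frac t{r^2}\Big)=\int_{h(0)}^{r_1}\rho(r,0)\Big(\frac{r^2}2-t\Big)dr-\rho(h(0),0)\,h(0).\tag{6.7}$$

Both (6.6) and (6.7) also hold at $t=0$, with the terms containing $t$ omitted. For $\{W>0\}$, let $t\downarrow0$ and use $r\ge c\sqrt t$ on $\{W>t\}$. For $\{W\ge0\}=\Omega$ they hold directly with $h=0$.

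Fix $t\in[0,t_0)$, and let $\Delta\ge0$ be the difference between the graphs of $\{W>t\}$ and $\{W\ge t\}$. By (6.6), $\Delta''\ge\Delta/10-C|\Delta'|$. Since $\Delta'(0)=0$, we get $\Delta(z)\ge c\Delta(0)e^{cz}$ for $0<z<\ell R/4$. Subtracting the two identities (6.7) now gives

$$c\,e^{cR}\Delta(0)\le\int_{\{W=t,\ z>0\}}\rho z\le C\delta^{-3}\Delta(0).$$

Since $\delta^{-3}=R^9$, for large $\alpha$ we conclude that $\Delta(0)=0$ and $|\{W=t\}|=0$. All estimates were uniform in $t$.

Finally, $W$ is locally constant on $Z$. Hence $\mathcal B_\alpha(1-\varepsilon)\subset Z\subset\{W=\max W\}$, and (2) follows from (1). $\square$

## Appendix A. An a priori estimate

We prove Proposition 2.1 by Bernstein's method, which Porretta [9] applied to the scalar total variation problem. We use two standard results on smooth bounded domains.

- (a) Let $1<p<\infty$ and let $s\ge0$ be an integer. A field in $L^p$ with divergence and curl in $W^{s,p}$, and with zero normal or zero tangential trace, belongs to $W^{s+1,p}$ [2].
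- (b) Let $\psi\in H^1_0$ solve $\operatorname{div}\mathcal A(x,\nabla\psi)=0$. Suppose that $\partial_p\mathcal A$ is bounded and uniformly elliptic, and that $|\mathcal A(x,p)-\mathcal A(x',p)|\le C(1+|p|)|x-x'|^{1/2}$. Then $\nabla\psi$ is Hölder continuous up to the boundary [7].

*Proof of Proposition 2.1.* **Step 1.** For large $k$, let $D_k=\{\rho>1/k\}$ and $f_k(p)=\sqrt{k^{-2}+|p|^2}+|p|^2/(2k)$. Let $v_k$ minimize

$$\int_{D_k}\rho\big(f_k(\operatorname{curl}v)+\tfrac12|v-\Phi|^2\big).$$

Put $\omega_k=\operatorname{curl}v_k$, $j_k=\Phi-v_k$ and $\xi_k=\nabla f_k(\omega_k)$. We omit the index until Step 3. The Euler–Lagrange equation is (2.1) on $D_k$. Thus $\operatorname{curl}(\rho\xi)=\rho j$, the tangential trace of $\xi$ vanishes, $\operatorname{div}(\rho j)=0$, and the normal trace of $j$ vanishes.

Write $\rho\xi=Y+\nabla\psi$ with $\psi\in H_0^1$ and $\operatorname{div}Y=0$. By (a), $j\in H^1$ and $Y\in H^2\subset C^{1/2}$. The equation $\operatorname{div}\omega=0$ reads

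$$\operatorname{div}\big[(\nabla f_k)^{-1}\big((Y+\nabla\psi)/\rho\big)\big]=0,$$

so $\xi$ is Hölder continuous by (b). If $\xi\in W^{s,p}$ for all finite $p$, then (a) gives $Y\in W^{s+2,p}$, and Schauder theory for this equation gives $\xi\in C^{s+1}$. Hence $\xi$ and $\omega$ are smooth on $\bar D_k$.

**Step 2.** Where $\omega\ne0$, write $\omega=m\tau$, $w=\log m$ and $\xi=q\tau$. Here $q=q_1+m/k$, with $q_1=m/\sqrt{k^{-2}+m^2}$. Let a dot denote the derivative in $w$, and set $g=q-\dot q=q_1^3$. Then

$$0\le g,\ \dot q\le q,\qquad|\dot g|+|\ddot q|\le5q.$$

From $\operatorname{div}\omega=0$ we get $\operatorname{div}\tau=-\partial_\tau w$ and $\operatorname{div}\xi=-g\,\partial_\tau w$.

Let $L=\log\rho$ and $H=\operatorname{curl}\Phi$. Take the scalar product of $H-\omega=\operatorname{curl}(\operatorname{curl}\xi+\nabla L\times\xi)$ with $\tau$:

$$\begin{aligned}H\cdot\tau-m={}&-\Delta q-\partial_\tau(g\,\partial_\tau w)+q|\nabla\tau|^2\\&-\nabla L\cdot\nabla q-g\,\partial_\tau L\,\partial_\tau w-q\big(\Delta L-\nabla^2L(\tau,\tau)\big).\end{aligned}\tag{A.1}$$

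Assume $\omega\not\equiv0$, and consider a maximum point of $me^{K\rho}$, where $K=K(\rho)$ is large. Near a boundary point with $m>0$, we have $\tau=\pm\nu_k$ on $\partial D_k$, where $\nu_k=\nabla\rho/|\nabla\rho|$. Since $|\tau|=1$, $\operatorname{div}\tau$ involves only tangential derivatives there. Hence

$$\partial_{\nu_k}(w+K\rho)=K|\nabla\rho|-\operatorname{div}\nu_k>0,$$

and the maximum is interior.

At the maximum, $\nabla w=-K\nabla\rho$ and $\nabla^2w\le-K\nabla^2\rho$. The first line on the right of (A.1) is then at least $-C_Kq$, because $q|\nabla\tau|^2$ absorbs the term $g\nabla w\cdot\partial_\tau\tau$. Since $g+\dot q=q$, the second line is at least

$$q\Big(\frac{K(\partial_\tau\rho)^2}\rho+\frac{|\nabla\rho|^2-(\partial_\tau\rho)^2}{\rho^2}-\frac{C_0}\rho\Big),$$

with $C_0$ independent of $K$. For large $K$ this expression is nonnegative near $\partial D$, and it is at least $-Cq$ elsewhere.

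Thus $m\le\|H\|_\infty+C(1+m/k)$ at the maximum point. For large $k$ it follows that $m\le C\delta^{-2}$ throughout $D_k$.

**Step 3.** Extend all fields by zero. Along a subsequence, $v_k\rightharpoonup\tilde v$ in $L^2_\rho$. Also $\omega_k$ and $\xi_k$ converge weakly-$*$ in $L^\infty$ to $\tilde\omega=\operatorname{curl}\tilde v$ and to a field $\xi$ with $|\xi|\le1$. Identity (2.1) passes to the limit, with $\tilde j=\Phi-\tilde v$.

Test the $k$-th equation with $v_k$, and use $\xi_k\cdot\omega_k\ge|\omega_k|-1/k$. Lower semicontinuity gives

$$\int\rho|\tilde\omega|\le\int\rho\,\tilde j\cdot\tilde v=\int\rho\,\xi\cdot\tilde\omega.$$

Hence equality holds and $\tilde\omega=|\tilde\omega|\xi$.

If $\mathcal E(V)<\infty$, test the $k$-th equation with mollifications of $V$, and then let $k\to\infty$. This gives $\int\rho\,\tilde j\cdot V\le\int\rho|\operatorname{curl}V|$. Consequently

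$$\mathcal E(V)-\mathcal E(\tilde v)\ge\frac12\int\rho|V-\tilde v|^2,$$

so $\tilde v$ is the minimizer $v$. $\square$
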